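# Transfer of internality is equivalent to the canonical base property, which can fail in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loesch introduced transfer of internality on quotients as a weakening of the canonical base property (CBP). We prove that the two are equivalent. In every characteristic we construct an uncountably categorical structure without the CBP that is interpretable in an algebraically closed field. This answers a question of Hrushovski, Palacín and Pillay. We also determine which additive covers of $\mathbb C$ have the CBP, and show that Loesch's covers $\mathcal M_n$ are pairwise not bi-interpretable.

## 1. Introduction

Let $T$ be a stable theory of finite Lascar rank. We work in $T^{\rm eq}$, write $\downarrow$ for forking independence, and write $\operatorname{Cb}(a/B)$ for the canonical base of $\operatorname{stp}(a/B)$. Given an $\emptyset$-invariant family of types $\Sigma$, put
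$$I(A)=\{e:\operatorname{stp}(e/A)\text{ is almost }\Sigma\text{-internal}\}.$$
Unless stated otherwise, $\Sigma$ is the family of all minimal types. We consider three properties.

- **CBP:** $\operatorname{Cb}(a/B)\subseteq I(a)$ for all $a,B$.
- **Transfer on quotients:** $I(A)\cap I(B)=I(\operatorname{acl}A\cap\operatorname{acl}B)$ for all $A,B$.
- **Transfer on intersections:** if $b\in I(a)$, then $b\in I(\operatorname{acl}(a)\cap\operatorname{acl}(b))$.

By local character, the transfer properties need only be checked over finite sets.

### Previous results

Chatzidakis [C, Proposition 2.2 and Lemma 2.3] proved that the CBP implies transfer on quotients, and hence on intersections, for every invariant family of minimal types.

Loesch [L2, Theorem 2.10] derived a consequence of transfer on quotients for groups. If $a\in G$ has a coset-free type and $\ulcorner aH\urcorner$ is almost internal, then so is $\ulcorner gH\urcorner$ for generic $g$. He used this idea to produce additive covers $\mathcal M_n$ ($n\ge1$) of $\mathbb C$ without the CBP. Here $\mathcal M_1$ is the original counterexample of Hrushovski, Palacín and Pillay [HPP].

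Further counterexamples are due to Blossier and Jimenez [BJ] and to Loesch and Palacín [LP]. They are all built from derivations, either in characteristic $0$ or on Baudisch's Lie algebra. Each contains a definable group that is not almost internal.

These papers leave the following questions open.

1. Does transfer on quotients imply that $G/Z(G)$ is almost internal for connected $G$ [L2, end of §2]? Kowalski and Pillay [KP] proved this under the CBP.
2. Are the two transfer properties equivalent [L1, Question 1]?
3. Does every theory interpretable in $\mathrm{ACF}_p$, $p>0$, have the CBP? This was suggested in [HPP, §3.1], is recorded as a conjecture in [BJ], and is supported by the results on rings in [LP].
4. Are the covers $\mathcal M_n$ bi-interpretable with one another [L2, §4]?

### New results

The answer to the first question is yes, and the answers to the other three are no.

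**Theorem A.**

1. Suppose that $T$ has transfer on quotients for an invariant family $\Sigma$. If $b=\operatorname{Cb}(a/b)$ is $\Sigma$-analysable over $E=\operatorname{acl}(a)\cap\operatorname{acl}(b)$, then it is almost $\Sigma$-internal over $E$. Moreover, $G/Z(G)$ is almost $\Sigma$-internal for every connected $\Sigma$-analysable type-definable group $G$.
2. Let $\Sigma$ be the family of all minimal types, or of all non-locally modular minimal types. Then transfer on quotients is **equivalent** to the CBP.

Thus the hypothesis of Loesch's theorem gives the whole CBP, with no need for a group or a coset-free type. Analysability cannot be dropped from (1), as $\Sigma=\emptyset$ shows.

**Theorem B.** Let $K$ be an uncountable algebraically closed field of any characteristic. There is an $\aleph_1$-categorical structure $M$, interpretable in $K$ with finitely many algebraic parameters, such that:

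1. $M$ does not have the CBP, and so does not have transfer on quotients;
2. $M$ has transfer on intersections;
3. every group interpretable in $M$ is almost internal to its field sort.

By (3), the group version of the CBP [HPP, Fact 1.3] is strictly weaker than the CBP.

An *additive cover* of $\mathbb C$ [L2, Definition 4.1] has a field sort $\mathbb C$ and a sort $S=(\mathbb C^2,+)$. It carries the first projection $\pi$, the action $u\star(x,y)=(x,y+u)$, and possibly further structure that induces nothing new on the field. We take its language to be countable. The automorphisms fixing the field have the form $s\mapsto F(\pi s)\star s$, so they form a group $\Gamma$ of additive maps $F:\mathbb C\to\mathbb C$.

**Theorem C.**

1. An additive cover of $\mathbb C$ has the CBP if and only if there is a set of identities
$$\forall x\quad \sum_{i=1}^n\lambda_iF(c_ix)=0\qquad(\lambda_i,c_i\in\overline{\mathbb Q})\tag{$*$}$$
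such that an additive map vanishing on $\overline{\mathbb Q}$ lies in $\Gamma$ exactly when it satisfies them.
2. If $m\ne n$, then $\mathcal M_m$ and $\mathcal M_n$ are not bi-interpretable, even with parameters.

Standard stability theory is used as in [P].

## 2. Proof of Theorem A

We use two standard facts, valid for every invariant $\Sigma$.

**(I1)** $I(A)$ is algebraically closed, contains $A$, and increases with $A$. If $e\in I(AB)$ and $e\downarrow_AB$, then $e\in I(A)$.

**(I2)** If $D\subseteq I(A)$ and $A\subseteq B$, then $\operatorname{Cb}(D/B)\subseteq I(A)$. Indeed, the canonical base is definable over a Morley sequence of $\operatorname{stp}(D/B)$, whose terms lie in $I(A)$ by invariance.

Let $A,B$ be algebraically closed sets. Define the levels of $B$ over $A\cap B$, as in [PW], by
$$B_0=A\cap B,\qquad B_{i+1}=B\cap I(B_i).$$
They form an increasing chain of algebraically closed sets.

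**Proposition 2.1.** If transfer on quotients holds for $\Sigma$, then $A\downarrow_{B_1}B_n$ for all $n$.

*Proof.* Put $A_i=\operatorname{acl}(AB_i)$. We prove by induction on $i$ that
$$A_i\cap B_{i+1}=B_i\qquad\text{and}\qquad A\downarrow_{B_{i+1}}B_{i+2}.$$
The first statement holds for $i=0$. The second statement for $i$ implies the first for $i+1$. So we assume the first statement for $i$ and prove the second.

Let $C=\operatorname{Cb}(B_{i+2}/A_iB_{i+1})$. By (I2), $C\subseteq I(B_{i+1})$. Also $B_{i+1}\subseteq I(B_i)\subseteq I(A_i)$, so
$$C\subseteq\operatorname{acl}(A_iB_{i+1})\subseteq I(A_i).$$
Transfer on quotients gives $C\subseteq I(A_i\cap B_{i+1})=I(B_i)$.

By (I2) again, $\operatorname{Cb}(C/B_{i+2})\subseteq B\cap I(B_i)=B_{i+1}$. Thus $B_{i+2}\downarrow_{B_{i+1}}C$. By the definition of $C$, we also have $B_{i+2}\downarrow_{CB_{i+1}}A_i$. Transitivity gives $B_{i+2}\downarrow_{B_{i+1}}A_i$, which completes the induction.

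The proposition follows by transitivity. ∎

*Proof of Theorem A.* (1) Take $A=\operatorname{acl}(a)$ and $B=\operatorname{acl}(b)$. Analysability and finite rank give $B=B_n$ for some $n$. Hence $a\downarrow_{B_1}b$, and so $b=\operatorname{Cb}(a/b)\subseteq B_1\subseteq I(E)$.

The deduction for groups follows the idea of [KP]. Name the parameters of $G$, which preserves transfer on quotients. Let $g,h,x$ be independent generics of $G$. Put $a=(x,gxh)$ and $c=\operatorname{Cb}(a/g,h)$. Since $c\subseteq\operatorname{acl}(g,h)$ is analysable, we have $c\subseteq I(a)$.

Suppose that an automorphism fixes $c$ and sends $(g,h)$ to $(g',h')$. Then $gyh=g'yh'$ for generic $y$. The solutions $y$ form a coset of the centraliser of $g'^{-1}g$, so $g'^{-1}g\in Z(G)$ by connectedness. Thus $gZ(G)\in\operatorname{dcl}(c)\subseteq I(a)$. As $g\downarrow a$, the generic type of $G/Z(G)$ is almost internal, and hence so is $G/Z(G)$.

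(2) Every type of finite rank is analysable in minimal types. If $b=\operatorname{Cb}(a/b)$, then $\operatorname{tp}(b/\operatorname{acl}(a)\cap\operatorname{acl}(b))$ is even analysable in non-locally modular minimal types ([C]; see also [HPP, §1]). So for either family, (1) gives the CBP. The converse is Chatzidakis's theorem quoted in §1. ∎

## 3. Internality in affine covers

Let $K$ be an uncountable algebraically closed field, and let $k_0$ be the algebraic closure of its prime field. An *affine cover* is a two-sorted structure $M=(K,S,\pi,\star,\dots)$ in a countable language such that:

- $K$ is stably embedded and carries only its field structure, possibly with constants from $k_0$;
- $\pi$ maps $S$ onto a constructible set $V$ defined over $k_0$;
- $\star$ is a free action of some $K^m$ on $S$, whose orbits are the fibres of $\pi$.

Additive covers are examples. As in [HPP, §3.1], $M$ is analysable in $K$ in two steps, so it is $\aleph_1$-categorical and saturated. Almost internality to the minimal types is the same as almost internality to $K$.

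Stable embeddedness has two standard consequences [CH, Appendix]. Every automorphism of $K$ over $k_0$ extends to $M$. For countable $N$, types over $NK$ correspond to orbits of $\operatorname{Aut}(M/NK)$, and the finite orbits are those of elements of $\operatorname{acl}(NK)$.

An element $F$ of $\Gamma=\operatorname{Aut}(M/K)$ acts on each fibre $\pi^{-1}(v)$ as translation by some $F_v\in K^m$. So $\Gamma$ is abelian, and we write it additively. An element of $M^{\rm eq}$ with finite orbit under two subgroups of $\Gamma$ therefore has finite orbit under their sum.

For an algebraically closed subfield $k$ and a set $A\subseteq M^{\rm eq}$, put
$$\Gamma_k=\{F\in\Gamma:F_v=0\text{ for all }v\in V(k)\},\qquad A^\circ=\operatorname{acl}(A)\cap K.$$

**Lemma 3.1.** Let $A$ be countable.

1. Every tuple from $K$ is independent from $A$ over $A^\circ$.
2. For an imaginary $e$, the following are equivalent:
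   - $e\in I(A)$;
   - $e$ is algebraic over $K\cup\pi^{-1}(V(A^\circ))$;
   - $e$ has finite orbit under $\Gamma_{A^\circ}$.

*Proof.* (1) The canonical base of the tuple over $A$ lies in $\operatorname{acl}(A)\cap K^{\rm eq}$, and $K$ eliminates imaginaries.

(2) Let $N$ be a prime model over $A$. Since $A^\circ$ is infinite, the generic type of $K$ over $A$ is not isolated. Hence $K(N)=A^\circ$, and $N$ meets exactly the fibres over $V(A^\circ)$. It follows that $\Gamma_{A^\circ}=\operatorname{Aut}(M/NK)$, and that the last two conditions both say $e\in\operatorname{acl}(NK)$.

These fibres are $K$-internal and definable over $\operatorname{acl}(A)$, so $\operatorname{acl}(NK)\subseteq I(A)$. Conversely, if $e\in I(A)\subseteq I(N)$, then $e\in\operatorname{acl}(NcK)$ for some $c\downarrow_Ne$. Since $\operatorname{tp}(c/Ne)$ is finitely satisfiable in $N$, we may take $c$ in $N$. ∎

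## 4. Proof of Theorem B

A perfect field of positive characteristic has no nonzero derivations, so we need another source of automorphisms. We construct an algebraic graph that is sparse on its nonconstant points, and then build automorphisms by interpolation.

### 4.1. An algebraic graph

Let $f_1,f_2,f_3$ be forms of bidegree $(4,4)$ on $\mathbb P^4\times\mathbb P^4$. Write $Y_x\subseteq\mathbb P^4$ for the scheme defined by the three forms $f_j(x,\cdot)$. Write $X_y$ for the scheme defined by the forms $f_j(\cdot,y)$. Fix an affine chart $\mathbb A^4\subset\mathbb P^4$.

**Lemma 4.1.** The $f_j$ can be chosen over $k_0$ so that $Y_x$ and $X_y$ have dimension one for **all** $x,y\in\mathbb P^4$, and the open sets
$$X=\{x\in\mathbb A^4:Y_x\text{ is smooth}\},\qquad Y=\{y\in\mathbb A^4:X_y\text{ is smooth}\}$$
are nonempty.

*Proof.* Let $Z$ be the closed set of triples of quartic forms $(g_1,g_2,g_3)$ whose common zero set in $\mathbb P^4$ has dimension at least two. For such a triple, some $g_j$ vanishes on an irreducible component of $\{g_1=\dots=g_{j-1}=0\}$. There are finitely many such components, and each is infinite. Five distinct points impose independent conditions on quartics. Hence $Z$ has codimension at least five.

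For fixed $x$, the linear map $f\mapsto f(x,\cdot)$ is surjective. So the pairs $(f,x)$ with $f(x,\cdot)\in Z$ have codimension at least five. Since $\dim\mathbb P^4=4$, a general $f$ belongs to no such pair. The same argument applies to $y$.

Finally, fix $x_0,y_0\in\mathbb A^4(k_0)$. Bertini's theorem for very ample systems holds in every characteristic, and shows that $Y_{x_0}$ and $X_{y_0}$ are smooth for general $f$. ∎

Fix such forms. Let $V=X(K)\sqcup Y(K)$ be the bipartite graph in which $x\in X$ and $y\in Y$ are adjacent when $f_1(x,y)=f_2(x,y)=f_3(x,y)=0$.

For $x\in X$, the curve $Y_x$ is a smooth complete intersection. It is therefore geometrically irreducible of degree $64$, and its homogeneous ideal is generated by the $f_j(x,\cdot)$ [H, Exercise II.8.4]. The same holds for $X_y$ when $y\in Y$. Put
$$r=24\cdot64=1536.$$

The next proof is a function field version of the determinant method [BP]. It was suggested by Zhang's inequality comparing the height of a curve with the heights of its points [Z].

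**Proposition 4.2.** Let $k\subseteq K$ be an algebraically closed subfield. Let $\Delta\subseteq V$ be a finite set not contained in $V(k)$. Then some $v\in\Delta\setminus V(k)$ has at most $r$ neighbours in $\Delta$.

*Proof.* **Step 1: a vector bundle.** Let $P_d$ be the space of forms of degree $d$ in $y$. On the first factor $\mathbb P^4$, consider the degree $24$ part of the Koszul complex of $f_1,f_2,f_3$, with cokernel $\mathcal E$:
$$0\to P_{12}\otimes\mathcal O(-12)\to P_{16}^{\oplus3}\otimes\mathcal O(-8)\to P_{20}^{\oplus3}\otimes\mathcal O(-4)\to P_{24}\otimes\mathcal O\to\mathcal E\to0.$$
By Lemma 4.1, the forms $f_j(x,\cdot)$ are a regular sequence for every $x\in\mathbb P^4$. So the complex is exact on every fibre, and $\mathcal E$ is a vector bundle. Its fibre at $x$ is $P_{24}$ modulo the degree $24$ part of the ideal generated by the $f_j(x,\cdot)$.

The spaces $P_{24},P_{20},P_{16},P_{12}$ have dimensions $20475$, $10626$, $4845$, $1820$. Therefore
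$$\operatorname{rk}\mathcal E=20475-3\cdot10626+3\cdot4845-1820=1312,$$
$$c_1(\mathcal E)=12\cdot10626-24\cdot4845+12\cdot1820=33072.$$

**Step 2: specialisation to a curve.** Enumerate $\Delta$ as a tuple, and let $Q$ be its locus over $k$. Each $v\in\Delta$ gives a morphism $Q\to\mathbb A^4$, which is nonconstant exactly when $v\notin V(k)$. Replace $Q$ by a dense open subset on which these morphisms land in $X$ or $Y$ as appropriate, and on which distinct vertices of the same side take distinct values.

Choose two $k$-points of $Q$ that are separated by every nonconstant $v$. They lie on an irreducible curve in $Q$ [M, §6]. Let $C$ be its smooth projective model. Each $v\in\Delta$ now gives a morphism $v:C\to\mathbb P^4$. Put
$$h(v)=\deg v^*\mathcal O(1).$$
Then $h(v)>0$ exactly when $v\notin V(k)$. At the generic point of $C$, the vertices remain distinct points of $X\sqcup Y$, and adjacent vertices remain adjacent.

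**Step 3: a vertex of maximal height.** Choose a vertex of $\Delta$ with $h$ maximal. By symmetry we may assume it lies in $X$; call it $x$. We have $h(x)>0$. Suppose that $x$ has distinct neighbours $y_1,\dots,y_{r+1}$ in $\Delta$. Since $f_j(x,y_i)=0$, evaluation at the $y_i$ defines a map of vector bundles on $C$:
$$x^*\mathcal E\longrightarrow\bigoplus_{i=1}^{r+1}y_i^*\mathcal O(24).$$

This map is injective at the generic point. Indeed, by Bézout's theorem, a form of degree $24$ vanishing at $r+1$ points of $Y_x$ vanishes on $Y_x$. It then lies in the ideal generated by the $f_j(x,\cdot)$.

Project onto $1312$ suitable summands to obtain a generic isomorphism. Its determinant is a nonzero map of line bundles. Comparing degrees and using $h(y_i)\le h(x)$ gives
$$33072\,h(x)\le24\cdot1312\,h(x)=31488\,h(x).$$
This contradicts $h(x)>0$. ∎

**Corollary 4.3.** Let $k\subseteq K$ be an algebraically closed subfield.

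1. A vertex outside $V(k)$ has at most $r$ neighbours in $V(k)$.
2. Every finite subset of $V\setminus V(k)$ can be ordered so that each vertex has at most $r$ earlier neighbours.
3. Two vertices outside $V(k)$ that are independent over $k$ are distinct and not adjacent.

*Proof.* For (1), apply Proposition 4.2 to the vertex together with finitely many of its neighbours in $V(k)$. For (2), put the vertex given by the proposition last, and use induction.

In (3), call the vertices $v$ and $w$. They are distinct because they are independent and nonalgebraic over $k$. If they were adjacent, independence would make $v$ adjacent to every vertex on the $k$-locus of $w$. Infinitely many of these lie in $V(k)$, contradicting (1). ∎

### 4.2. The structure and its automorphisms

Let $W\cong K^m$ be the space of polynomials over $K$ in four variables of degree at most $4r$. The values of an element of $W$ can be prescribed arbitrarily at any $4r+1$ distinct points.

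Define $M=(K,S,\pi,\star,R)$ as follows. The sort $K$ carries its field structure, with the coefficients of the $f_j$ named. Put
$$S=V\times W,\qquad\pi(v,u)=v,\qquad w\star(v,u)=(v,u+w).$$
The relation $R((x,u),(y,u'))$ holds when $x\in X$ and $y\in Y$ are adjacent and
$$u(y)=u'(x).$$

The structure $M$ is definable in the field $K$ over the named coefficients, so it is an affine cover. For every algebraically closed subfield $k$, the $k$-points form an elementary substructure $M(k)$.

Call a family $(F_v)_{v\in U}$ of elements of $W$ *compatible* if $F_x(y)=F_y(x)$ for every edge $\{x,y\}\subseteq U$. By the definition of $R$, the group $\Gamma$ consists exactly of the compatible families on $V$. In particular it is a $K$-vector space.

**Lemma 4.4.** Suppose that $V(k_0)\subseteq U\subseteq V$, and that every vertex outside $U$ has at most $3r$ neighbours in $U$. Then every compatible family on $U$ extends to an element of $\Gamma$.

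*Proof.* We must solve a system of linear equations in the coefficients of the $F_v$ with $v\notin U$. Each equation involves finitely many unknowns. By linear algebra, it suffices to solve every finite subsystem.

Order the finitely many vertices outside $U$ that occur in such a subsystem as in Corollary 4.3(2). Choose the $F_v$ in this order. At $v$, we must arrange $F_v(w)=F_w(v)$ for the neighbours $w$ that lie in $U$ or precede $v$. There are at most $4r$ of these, so interpolation provides $F_v$. ∎

**Lemma 4.5.** Let $A,B,C$ be algebraically closed subfields containing an algebraically closed field $k$. Suppose that no vertex of $V(C)\setminus V(k)$ is equal or adjacent to a vertex of $(V(A)\cup V(B))\setminus V(k)$. Then
$$\Gamma_k=(\Gamma_A\cap\Gamma_B)+\Gamma_C.$$

*Proof.* Let $F\in\Gamma_k$. Consider the family equal to $0$ on $V(A)\cup V(B)$ and to $F$ on $V(C)$. It is well defined, because these two sets meet in $V(k)$. It is compatible, because every edge in their union lies within one of them. By Corollary 4.3(1) and Lemma 4.4, it extends to some $F'\in\Gamma_A\cap\Gamma_B$. Then $F-F'\in\Gamma_C$. ∎

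### 4.3. The CBP fails

Every irreducible component of $\{f_1=f_2=f_3=0\}\subset\mathbb P^4\times\mathbb P^4$ has dimension at least five. By Lemma 4.1, it has dimension exactly five and dominates both factors. Let $(\alpha,\beta)$ be a generic point of a component over $k_0$. Then $\alpha\in X$ and $\beta\in Y$ are adjacent, and neither is algebraic over the other.

Put $a=(\alpha,0)$ and $b=(\beta,0)$, so that $R(a,b)$ holds. Let $c=\operatorname{Cb}(a/b)$, which is a single imaginary by $\omega$-stability. Let $k=k_0(\alpha)^{\rm alg}$. Since $a\in M(k)\preceq M$, we have $a^\circ=k$. Similarly $b^\circ=k_0(\beta)^{\rm alg}$, so $\alpha\notin\operatorname{acl}(b)$.

The vertex $\beta$ has at most $r$ neighbours in $V(k)$. Choose $w\in W$ vanishing at these neighbours but not identically on the irreducible curve $X_\beta\cap\mathbb A^4$. Lemma 4.4, applied to $U=V(k)\cup\{\beta\}$, gives $F\in\Gamma_k$ with $F_\beta=w$.

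We claim that $\lambda F$ moves $c$ for every $\lambda\in K^\times$. It sends $b$ to $b'=(\beta,\lambda w)$. If it fixed $c$, then $\operatorname{stp}(a/b)$ and its image would have a common nonforking extension over $\operatorname{acl}(b,b')$. A realisation $a'=(\alpha',u)$ of this extension satisfies both $R(a',b)$ and $R(a',b')$. Hence
$$\lambda w(\alpha')=u(\beta)=0.$$
But $\lambda w\in\operatorname{dcl}(b,b')$ has only finitely many zeros on $X_\beta\cap\mathbb A^4$. So $\alpha'\in\operatorname{acl}(b,b')$. Since $a'\downarrow_bb'$, this gives $\alpha'\in\operatorname{acl}(b)$, contradicting $\alpha\notin\operatorname{acl}(b)$.

Thus $c$ has infinite orbit under $\Gamma_k$. By Lemma 3.1, $c\notin I(a)$, so the CBP fails. Transfer on quotients then fails by Theorem A.

### 4.4. Transfer on intersections holds

Suppose that $b\in I(a)$. Choose $a'\equiv_{\operatorname{acl}(b)}a$ with $a'\downarrow_ba$. Put $A=a^\circ$, $A'=(a')^\circ$ and $B=b^\circ$, and let
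$$k=A\cap B=A'\cap B=(\operatorname{acl}(a)\cap\operatorname{acl}(b))^\circ.$$

By Lemma 3.1(1), $A$ and $A'$ are independent over $B$. The vertices of $V(A)\setminus V(k)$ and of $V(A')\setminus V(k)$ lie outside $V(B)$. So Corollary 4.3(3), applied over $B$, and Lemma 4.5 give $\Gamma_k=\Gamma_A+\Gamma_{A'}$.

By Lemma 3.1(2), $b$ has finite orbit under both summands, and hence under $\Gamma_k$. The same lemma gives $b\in I(\operatorname{acl}(a)\cap\operatorname{acl}(b))$.

### 4.5. All groups are almost internal

Let $G$ be a group interpretable over a countable model $N\preceq M$, and put $k=N^\circ$. We may assume that $G$ is connected. Let $g,h$ be independent generics of $G$ over $N$. By Lemma 3.1(1), the fields
$$A=(N,g)^\circ,\qquad B=(N,h)^\circ,\qquad C=(N,g\cdot h)^\circ$$
are pairwise independent over $k$. Corollary 4.3(3) and Lemma 4.5 give $\Gamma_k=(\Gamma_A\cap\Gamma_B)+\Gamma_C$.

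The group $\Gamma_A\cap\Gamma_B$ fixes $N$, and $g$ and $h$ have finite orbits under it. So $g\cdot h$ has finite orbit under it. The element $g\cdot h$ also has finite orbit under $\Gamma_C$, by Lemma 3.1(2). Hence it has finite orbit under $\Gamma_k$, and $g\cdot h\in I(N)$. Since $g\cdot h$ is generic, $G$ is almost $K$-internal. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

In this section $K=\mathbb C$, $k=\overline{\mathbb Q}$, and $M$ is an additive cover. For an algebraically closed subfield $A$, the group $\Gamma_A$ consists of the maps in $\Gamma$ that vanish on $A$.

### 5.1. The identities imply the CBP

Suppose that $\Gamma_k$ is described by identities $(*)$. Let $A,B$ be countable algebraically closed subfields, and put $E=A\cap B$. Choose a $k$-linear map $\theta:K\to K$ with $\theta(A)=0$ and $(1-\theta)(B)\subseteq E$.

If $F\in\Gamma_E$, then $F\circ\theta$ satisfies the same identities as $F$. So $F\circ\theta\in\Gamma_A$ and $F-F\circ\theta\in\Gamma_B$. Thus $\Gamma_E=\Gamma_A+\Gamma_B$. Lemma 3.1 gives transfer on quotients, and Theorem A gives the CBP.

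### 5.2. The CBP implies the identities

Assume the CBP, and hence transfer on quotients. For $f\in K^n$, put
$$H(f)=\{F(f):F\in\Gamma_k\},$$
where $F$ acts coordinatewise. Let $s\in S^n$ lift $f$, and let $N$ be a prime model. Then $H(f)=\{u:u\star s\equiv_{NK}s\}$. This is a type-definable subgroup of $K^n$, hence a linear subspace.

Let $L\subseteq K^n$ be a linear subspace defined over $k$. A point of $L$ is *coset-free in $L$* if it lies in no proper affine subspace of $L$ defined over $k$. The following claim adapts the argument of [L2, Proposition 3.3].

**Claim.** If $f$ is coset-free in $L$ and $g\in L$ is generic over $k(f)$, then $H(g)\subseteq H(f)$.

*Proof.* Put $A=k(g)^{\rm alg}$ and $B=k(g-f)^{\rm alg}$. Applied to the group $L$ in the pure field, [L2, Lemma 2.9] says precisely that $A\cap B=k$.

Let $\lambda$ be a linear form vanishing on $H(f)$. Let $s$ lift $g$, and let $e$ be the code of the set $(\ker\lambda)\star s$. A map $F\in\Gamma_k$ fixes $e$ exactly when $\lambda(F(g))=0$, or equivalently when $\lambda(F(g-f))=0$. So both $\Gamma_A$ and $\Gamma_B$ fix $e$.

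By Lemma 3.1 and transfer on quotients, $e$ has finite orbit under $\Gamma_k$. Therefore the subspace $\lambda(H(g))$ is finite, and so it is zero. ∎

Generic points of $L$ are coset-free. Comparing any two of them with a third independent one, the Claim shows that $H(g)$ is the same space $H_L$ for all $g\in L$ generic over $k$. Automorphisms of $K$ over $k$ lift to $M$, and their lifts normalise $\Gamma_k$. Hence $H_L$ is defined over $k$.

Every point of $L$ is a difference of two generic points. Together with the Claim, this gives
$$H(f)\subseteq H_L\text{ for all }f\in L,\text{ with equality if }f\text{ is coset-free in }L.\tag{†}$$

Now let $F$ be an additive map that vanishes on $k$ and satisfies every identity $(*)$ valid on $\Gamma_k$. Given $f\in K^n$, write
$$f=c_0+\sum_{j=1}^t x_jc_j,$$
with $c_j\in k^n$ and with $1,x_1,\dots,x_t$ linearly independent over $k$. Let $L$ be the span of $c_1,\dots,c_t$. Then $f-c_0$ is coset-free in $L$, so $H(f)=H(f-c_0)=H_L$.

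Let $\lambda$ be a linear form over $k$ that vanishes on $H_L$. For $j\ge1$, the identity $\forall x\ \lambda(F(xc_j))=0$ has the form $(*)$, and it is valid on $\Gamma_k$ by (†). So our map $F$ satisfies it, and $\lambda(F(f))=0$. It follows that $F(f)\in H_L=H(f)$.

Thus $F$ agrees on every finite set with a member of $\Gamma_k$. The bijection $s\mapsto F(\pi s)\star s$ therefore preserves all relations, and $F\in\Gamma_k$. This proves (1). ∎

**Example.** A nonzero $k$-linear map satisfies $(*)$ exactly when $\sum\lambda_ic_i=0$. So the CBP fails whenever $\Gamma_k$ contains some, but not all, of the nonzero $k$-linear maps vanishing on $k$. This includes every $\mathcal M_n$, whose group contains each nonzero derivation $D$ but not $D^{n+1}$ [L2, Proposition 4.4].

### 5.3. The covers $\mathcal M_n$ are not bi-interpretable

The language of $\mathcal M_n$ is finite. By [L2, §4 and the proof of Proposition 4.4], its group $\Gamma$ consists of the additive maps satisfying
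$$\sum_{J\subsetneq\{1,\dots,n+1\}}(-1)^{|J|}\Big(\prod_{j\in J}x_j\Big)F\Big(\prod_{j\notin J}x_j\Big)=0.$$
Setting all $x_j=1$ gives $F(1)=0$. Thus $\Gamma$ consists exactly of the differential operators of order at most $n$ on $\mathbb C$ that kill $1$.

Let $A$ be a subfield with transcendence basis $t_1,\dots,t_d$ over $\mathbb Q$. The restrictions of these operators to $A$ have as a $K$-basis the partial derivatives $\partial_t^\nu$ with $1\le|\nu|\le n$ [EGA, 16.11.2]. They therefore form a space of dimension
$$\rho_n(d)=\binom{d+n}{n}-1.$$

For a finite tuple $s$ from $S$, the orbit $\Gamma s$ is definable over $K$ and isolates $\operatorname{tp}(s/K)$. So
$$\mathrm U(s/K)=\dim\{F(\pi s):F\in\Gamma\}.$$
The maximum of this rank over tuples $s$ with $\pi s$ in $A$ is $\rho_n(d)$.

Fix a finite parameter set $C$ of rank $u$, and define
$$\gamma(d)=\sup\{\mathrm U(e/CK):e\in I(Ca)\text{ for some }a\text{ with }\mathrm U(a/C)\le d\}.$$
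For such $a$, the field $(Ca)^\circ$ has transcendence degree at most $d+u$. So Lemma 3.1(2) gives $\gamma(d)\le\rho_n(d+u)$. Taking $a=(t_1,\dots,t_d)$ and $e=s$ with $\mathrm U(s/K)=\rho_n(d)$ gives $\gamma(d)\ge\rho_n(d)-u$. Hence, for every finite $C$,
$$\gamma(d)\sim d^n/n!\qquad(d\to\infty).$$

Suppose that $\mathcal M_n$ and $\mathcal M_m$ are bi-interpretable with parameters. After naming a finite set $C$, we may identify their imaginary expansions. Their field sorts $K$ and $K'$ are then strongly minimal sets in one $\aleph_1$-categorical theory, so they are nonorthogonal. Enlarging $C$ by finitely many elements, we may assume that $\operatorname{acl}(CK)=\operatorname{acl}(CK')$. The two structures now have the same function $\gamma$, so $m=n$. This proves (2). ∎
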